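# A proof without subgroup classification that geometric three-dimensional Galois representations have large images

Claude

*Autonomous unpublished manuscript*

**Abstract**

Dieulefait and Vila proved that a geometric family of three-dimensional Galois representations with imaginary quadratic coefficients, subject to some conditions on its traces, has residual image $\mathrm{SL}(3,\mathbb F_\ell)$ or $\mathrm{SU}(3,\mathbb F_\ell)$, up to twist, for almost every prime. We give a short proof, in which three elementary lemmas replace Mitchell's classification of subgroups and two of the conditions become unnecessary. For the example of van Geemen and Top, a calculation by hand determines the image for every $\ell\ge 7$. We also recover the application to modular forms for $\mathrm{SL}(3,\mathbb Z)$, without assuming the analytic Tate conjecture.

## 1 Introduction

This section describes the representations to be studied, and section 2 explains what we prove and how it relates to earlier work. Sections 3 and 4 supply the group theory and the local information. The main theorem is proved in section 5. The last two sections treat the example and the modular case.

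References for this section: [D-V], [vG-T1] and [vG-K-T-V]. We follow the numbering of the arXiv version of [D-V].

### 1.1 Geometric families

Let $K\subset\mathbb C$ be an imaginary quadratic field and $N\geq 1$ an integer. We write $\lambda$ for a prime of $K$, $\mathbb F_\lambda$ for its residue field and $\ell$ for the residue characteristic. Consider continuous representations
$$\rho_\lambda:G_{\mathbb Q}\to \mathrm{GL}(3,K_\lambda),$$
unramified outside $N\ell$, such that for $p\nmid N\ell$ the characteristic polynomial of $\rho_\lambda(\mathrm{Frob}\,p)$ is
$$P_p(T)=T^3-a_pT^2+p\bar a_pT-p^3,$$
with $a_p\in\mathcal O_K$ independent of $\lambda$.

We assume that the family is geometric in the following sense. Up to twist by a fixed Dirichlet character, the dual of $\rho_\lambda$ occurs in $H^2_{et}(X_{\overline{\mathbb Q}},K_\lambda)$ for a fixed smooth projective variety $X/\mathbb Q$, and $\rho_\lambda$ has Hodge–Tate weights $0,1,2$. Frobenius elements are arithmetic, and the cyclotomic character $\chi$ has weight $1$.

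Let $r_\lambda$ be the semisimplified reduction of $\chi^{-1}\otimes\rho_\lambda$, and let $G_\lambda\subseteq \mathrm{SL}(3,\mathbb F_\lambda)$ be its image. For $g=r_\lambda(\mathrm{Frob}\,p)$ we have
$$\operatorname{tr}g\equiv a_p/p,\qquad \operatorname{tr}g^{-1}\equiv\bar a_p/p \pmod\lambda. \tag{1.1}$$
Put $\Gamma_\ell=\mathrm{SL}(3,\mathbb F_\ell)$ if $\ell$ splits in $K$, and $\Gamma_\ell=\mathrm{SU}(3,\mathbb F_\ell)\subset \mathrm{SL}(3,\mathbb F_{\ell^2})$ if $\ell$ is inert. We call $G_\lambda$ *full* if it is conjugate to $\Gamma_\ell$. Irreducible will always mean absolutely irreducible.

### 1.2 The example

Van Geemen and Top obtained such a family, with $K=\mathbb Q(i)$ and $N=2$, from the surface $S_2$ with affine equation
$$t^2=xy(x^2-1)(y^2-1)(x^2-y^2+2xy).$$
It has good reduction outside $2$. From the tables in [vG-T1] and [vG-K-T-V] we take
$$a_3=1+2i,\quad a_7=1+4i,\quad a_{17}=7,\quad a_{31}=1,\quad a_{127}=161-16i.$$

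## 2 Purpose and earlier work

We will prove that $G_\lambda$ is full for all but finitely many $\lambda$ (theorem 5.4) under two conditions.

**Condition A.** *No Dirichlet character $\nu$, unramified outside $N$ and with $\nu^3=1$, satisfies $a_p=\nu(p)\bar a_p$ for all $p\nmid N$.*

**Condition B.** *There are an integer $d\ge1$ and a prime $p\nmid N$, with $p\equiv1\pmod d$ and $a_p\notin\mathbb R$, such that infinitely many $\lambda$ have one of the following properties:*

- *the prime-to-$\ell$ conductor of $r_\lambda$ divides $d$;*
- *every character of $G_{\mathbb Q}$ unramified outside $N$, with values in the cubic extension of $\mathbb F_\lambda$, has conductor dividing $d$.*

Condition A is non-selfduality, and it follows from B unless $K=\mathbb Q(\sqrt{-3})$. The two alternatives in B correspond to conditions 1 and 1' of [D-V]. Thus theorem 5.4 contains the main theorem of that paper, as formulated in its sections 9 and 10. The further hypotheses made there, no cubic CM and no duality with respect to a quadratic character, are not needed.

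For the example, [D-V] gives full image explicitly when $\ell\ge7$, $\ell\not\equiv1\pmod{64}$ and $\ell\not\equiv-1\pmod{32}$. We obtain it for every $\ell\ge7$ (theorem 6.1). This is the conclusion that [D-V, theorem 11.3] draws from a strong form of Clozel's conjecture for the eigenform of level 128. Ito, Koshikawa and Mieda [I-K-M] have since matched that eigenform with $S_2$.

Dieulefait and Vila go through Mitchell's lists [M] of subgroups of the projective linear and unitary groups, treating split and inert primes separately. There are also later and much more general theorems for sufficiently large $\ell$, due to Hui and Larsen [H-L] and to Hui [H]. These rest on Nori's theory [N] and on algebraic envelopes of the residual images.

We use neither a classification nor algebraic groups. We ask only whether the image contains a transvection, some other element of order $\ell$, or no element of order $\ell$. In the last case it lifts to characteristic $0$, where a suitable generator of tame inertia is close to the identity. The exceptional groups never arise, and split and inert primes are treated together.

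Several ingredients are not new.

- The use of inertia to turn small images into congruences is Serre's method [S1]. Our congruences for reducible representations and for conics are those of [D-V], as is the idea of applying Chebotarev's theorem to an image known to be full.
- Unitarity at inert primes was observed in [A-M].
- The statements of lemmas 3.1 and 3.2 follow from [M]; see [Mc] and [W] on transvection groups. Our proof of lemma 3.2 is an elementary instance of the transfer idea behind the Green correspondence [G]; compare [Fe].
- Lemma 3.3 is a version of Blichfeldt's theorem on eigenvalues within $60$ degrees [Bl].

All three lemmas are proved below. Beyond textbook material, the main theorem uses only theorems 4.1 and 4.2, both of which [D-V] also quotes.

## 3 Subgroups of $\mathrm{SL}(3,\mathbb F_\ell)$ and $\mathrm{SU}(3,\mathbb F_\ell)$

Let $\ell\ge7$, $k=\overline{\mathbb F}_\ell$ and $V=k^3$, and let $\Gamma$ be either of these groups. We recall some standard facts (see [T]). The group $\Gamma$ is perfect. A Sylow $\ell$-subgroup consists of the unipotent elements preserving a certain complete flag. It has order $\ell^3$, and its centre is generated by a transvection. Two Sylow subgroups with opposite flags generate $\Gamma$.

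### 3.1 Groups containing a transvection

**Lemma 3.1** *An irreducible subgroup $G\subseteq\Gamma$ that contains a transvection is equal to $\Gamma$.*

*Proof.* Let $\mathcal T$ be the set of nilpotent matrices $Y$ of rank one with $1+Y\in G$. It is stable under conjugation by $G$ and under multiplication by $\mathbb F_\ell^*$. Let $H$ be the normal subgroup generated by $1+\mathcal T$. By Clifford's theorem $H$ is diagonalizable or irreducible, so it is irreducible.

We first show:
$$\text{for every } w\neq0 \text{ in } V, \text{ the vectors } Yw\ (Y\in\mathcal T) \text{ span } V. \tag{3.1}$$
Their span $W$ is nonzero, since $H$ does not fix $w$. Let $Y\in \mathcal T$. If $Yw\ne0$, then $YV=kYw\subseteq W$. If $Yw=0$, then $1+Y$ fixes $w$ and normalizes $\mathcal T$. In both cases $1+Y$ preserves $W$. Hence $W=V$.

Next take $Y=v\otimes f$ and $Y'=v'\otimes f'$ in $\mathcal T$, where $f,f'$ are linear forms. Put $c=\operatorname{tr}(YY')=f(v')f'(v)$. Both $g=(1+Y)(1+Y')$ and its inverse have trace $3+c$. Hence $c\in\mathbb F_\ell$, because $(\operatorname{tr}g)^\ell=\operatorname{tr}g^{-1}$ in the unitary case.

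Suppose $c\ne0$. In a basis with $e_1=v$, $e_2\in\ker f\cap\ker f'$ and $e_3=v'/f(v')$, we have $Y=E_{13}$ and $Y'=cE_{31}$. So $G$ contains the group $\mathrm{SL}(2,\mathbb F_\ell)$ acting on $e_1,e_3$. In particular it contains
$$\iota(Y,Y'):=1-\frac{2(YY'+Y'Y)}{\operatorname{tr}(YY')},$$
which is $\mathrm{diag}(-1,1,-1)$ in this basis.

Since $c=f(Y'v)$, a pair with $c\neq0$ exists by (3.1). Fix one, together with its basis. Applying (3.1) to $e_2$, we find $Z=(b_id_j)_{i,j}\in\mathcal T$ with $b_2d_2\ne0$. For $t\in\mathbb F_\ell$, the conjugate $Z_t=(1+tE_{31})Z(1-tE_{31})\in\mathcal T$ is obtained by replacing $d_1$ and $b_3$ with
$$\alpha_t=d_1-td_3,\qquad \beta_t=b_3+tb_1.$$
From $\operatorname{tr}Z=0$ we get
$$\alpha_t\beta_s-\alpha_s\beta_t=(t-s)b_2d_2. \tag{3.2}$$
In particular $\operatorname{tr}(E_{13}Z_t)=\alpha_t\beta_t$ vanishes for at most two values of $t$. For every other $t$, the group $G$ contains
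$$u_t=\iota(E_{13},E_{31})\,\iota(E_{13},Z_t)=\begin{pmatrix}1&2d_2/\alpha_t&*\\0&1&-2b_2/\beta_t\\0&0&1\end{pmatrix}.$$
By (3.2), $u_s$ and $u_t$ do not commute when $s\ne t$.

The upper unitriangular elements of $G$ therefore form a non-abelian $\ell$-group. It has order at least $\ell^3$, so it is a Sylow subgroup of $\Gamma$. The Weyl element of $\mathrm{SL}(2,\mathbb F_\ell)$ conjugates it to a lower unitriangular group, and these two subgroups generate $\Gamma$. ∎

### 3.2 The other groups of order divisible by $\ell$

**Lemma 3.2** *Let $G\subseteq\Gamma$ be irreducible, of order divisible by $\ell$, and without transvections. Then $G$ preserves a nondegenerate quadratic form up to scalars.*

*Proof.* In a Sylow subgroup of $\Gamma$, a subgroup of order at least $\ell^2$ is normal and so contains the centre. Hence a Sylow $\ell$-subgroup $U$ of $G$ has order $\ell$. Its generator is a single Jordan block, which in suitable coordinates is
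$$(x,y,z)\mapsto(x+y+z/2,\ y+z,\ z).$$
The $U$-invariant quadratic forms are the combinations of $z^2$ and $y^2-2xz$. The degenerate ones among them form the line $kz^2$.

The normalizer $M=N_G(U)$ acts on this plane of forms through $M/U$, which has order prime to $\ell$, and it preserves $kz^2$. By Maschke's theorem it preserves a second line $kq$, and $q$ is nondegenerate. View quadratic forms as symmetric matrices. On this six-dimensional space, the rank one projector
$$R(S)=\tfrac13\operatorname{tr}(q^{-1}S)\,q$$
commutes with $M$. Put $R_g=gRg^{-1}$ and $\Sigma=\sum_{g\in G/M}R_g$. Then $\Sigma$ commutes with $G$, and for $n\ge1$,
$$\operatorname{tr}\Sigma^n=\sum_{(g_1,\dots,g_n)\in(G/M)^n}\operatorname{tr}(R_{g_1}\cdots R_{g_n}).$$

The summand is constant on the orbits of $U$, acting diagonally on the left. A coset $gM$ is fixed by $U$ only if $g^{-1}Ug\subseteq M$. This forces $g\in M$, since $U$ is the only Sylow $\ell$-subgroup of $M$. So all orbits but one have $\ell$ elements, and
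$$\operatorname{tr}\Sigma^n=\operatorname{tr}R^n\quad\text{in } k.$$
As $\ell>6$, Newton's identities show that $\Sigma$ has the same characteristic polynomial as $R$, namely $T^5(T-1)$. Therefore $\ker(\Sigma-1)$ is a $G$-stable line of quadratic forms. A generator is nondegenerate, because its radical is $G$-stable. ∎

### 3.3 Complex groups with an element close to a scalar

Groups of order prime to $\ell$ will be lifted to $\mathbb C$, where the following applies.

**Lemma 3.3** *Let $G\subset \mathrm{GL}(3,\mathbb C)$ be finite and irreducible. Suppose that $g\in G$ has a simple eigenvalue $\alpha$, and that its other eigenvalues lie within an angle $\pi/3$ of $\alpha$, equality being allowed. Then $G$ transitively permutes three independent lines, each of which is stable under $g$.*

*Proof.* We may assume that $G$ is unitary. For lines $L_1,L_2$, let $\delta(L_1,L_2)$ be the distance from a unit vector of one to the other line. It is symmetric, $G$-invariant, and less than $1$ unless the lines are orthogonal.

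Let $L$ be the $\alpha$-eigenline of $g$. Suppose that the lines in its orbit are not pairwise orthogonal. Choose two distinct ones at minimal distance $\delta<1$. By transitivity we may call them $L$ and $L'$. Write a unit vector of $L'$ as $w=w_0+w_1$, with $w_0\in L$ and $w_1\perp L$. Then $\|w_1\|=\delta$ and both components are nonzero. As $\alpha$ is simple, $w$ is not an eigenvector of $g$, so $gL'\ne L'$.

The operator $g_0=\alpha^{-1}g$ fixes $w_0$, and $\|g_0-1\|\le1$ by the hypothesis on the angles. The point of $L'$ nearest to $g_0w$ has length less than $1$, so it is not $w$. Hence
$$\delta(gL',L')<\|g_0w-w\|=\|(g_0-1)w_1\|\le\delta,$$
contradicting minimality.

The orbit therefore consists of pairwise orthogonal lines, and there are three by irreducibility. If $g$ interchanged two of them it would have two opposite eigenvalues, which the hypothesis excludes. ∎

## 4 The action of the inertia groups

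Fix a prime $\mathfrak l$ above $\lambda$ in the ring of all algebraic integers in $\mathbb C$, with residue field $k$. Let $\psi_6:I_\ell\to k^*$ be a fundamental character of level 6. For $n\mid 6$, put $\psi_n=\psi_6^{(\ell^6-1)/(\ell^n-1)}$, a fundamental character of level $n$.

The crystalline comparison theorem [F-M] and Fontaine–Laffaille theory [F-L, theorem 5.3] identify the tame inertia weights with the Hodge–Tate weights. After our twist, this reads as follows.

**Theorem 4.1** *Let $\ell>\max(5,\dim X)$ be a prime of good reduction for $X$ at which the twisting character is unramified. There is a permutation $s$ of $\{-1,0,1\}$ such that the semisimplification of $r_\lambda|_{I_\ell}$ over $k$ is $\theta_{-1}\oplus\theta_0\oplus\theta_1$, where*
$$\theta_h=\psi_n^{\,h\ell^{n-1}+s(h)\ell^{n-2}+\dots+s^{n-1}(h)}$$
*and $n$ is the length of the cycle of $s$ through $h$. In particular $\theta_h^\ell=\theta_{s(h)}$.*

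At the other primes we use Deligne's consequence of de Jong's theorem on alterations [Be, proposition 6.3.2].

**Theorem 4.2** *For each prime $p$, some open subgroup of $I_p$ acts unipotently on $H^2_{et}(X_{\overline{\mathbb Q}},\mathbb Q_\ell)$ for all $\ell\ne p$.*

We may therefore fix an even integer $m$, independent of $\lambda$, such that
$$r_\lambda(\gamma)^m \text{ is unipotent for all } \gamma\in I_p,\ p\ne\ell. \tag{4.1}$$

Call $\lambda$ *admissible* if theorem 4.1 applies, $\ell\nmid N$, $\ell$ is unramified in $K$, and either $\ell\ge11$ or $\ell=7$ is inert. Almost all primes are admissible. In the example, all primes with $\ell\ge7$ are.

For $x\in\mathbb Q$ with denominator prime to $\ell$, let $e(x)\in k^*$ be the reduction of $\exp(2\pi ix)$ modulo $\mathfrak l$. It determines $x$ modulo $\mathbb Z$. Choose $\tau\in I_\ell$ with $\psi_6(\tau)=e(1/(\ell^6-1))$, a generator of the image of $\psi_6$. Summing a geometric series gives
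$$\theta_h(\tau)=e(x_h),\qquad x_h=\frac h\ell+\frac{s(h)}{\ell^2}+\frac{s^2(h)}{\ell^3}+\cdots .$$

**Lemma 4.3** *For admissible $\lambda$ we have*
$$|x_h|\le\frac1{\ell-1},\qquad x_{-1}<x_0<x_1,\qquad |x_{\pm1}-x_0|\le\frac16 .$$

*Proof.* We have $|x_h-h/\ell|\le 1/(\ell(\ell-1))$. This gives the first two assertions, and the third when $\ell\ge11$.

If $\ell$ is inert, (1.1) and Chebotarev's theorem give
$$(\operatorname{tr}g)^\ell=\operatorname{tr}g^{-1}\quad\text{for all } g\in G_\lambda. \tag{4.2}$$
Since $\det g=1$, it follows that $g^\ell$ and $g^{-1}$ have the same eigenvalues. The eigenvalues of $r_\lambda(\tau)$ are permuted by the $\ell$-th power map, and hence also by inversion. So the set of the $x_h$ is symmetric about $0$. Thus $x_0=0$, which settles the case $\ell=7$. ∎

## 5 Determination of the images

### 5.1 Reduction to three cases

**Proposition 5.1** *If $\lambda$ is admissible and $G_\lambda$ is not full, then one of the following holds over $k$:*

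*a) $r_\lambda$ has a one-dimensional constituent. Every such constituent is $\varepsilon\chi^j$, with $j\in\{-1,0,1\}$ and $\varepsilon$ unramified outside $N$.*

*b) $r_\lambda$ is induced from a character of $G_F$, for a cubic field $F$ unramified outside $N$.*

*c) $r_\lambda\cong\nu\otimes r_\lambda^\vee$ for a character $\nu$ of $G_\lambda$ with $\nu^3=1$.*

*Proof.* A reducible $r_\lambda$ has a one-dimensional constituent. By the Kronecker–Weber theorem, any such constituent is $\varepsilon\chi^j$ with $\varepsilon$ unramified outside $N$. Its value $e(j/(\ell-1))$ at $\tau$ is one of the $e(x_h)$, so we may take $|j|\le1$. This is a).

Let $r_\lambda$ be irreducible. If $\ell$ is inert, (4.2) and the Brauer–Nesbitt theorem show that the Frobenius conjugate of $r_\lambda$ is its dual. So there is a nonzero invariant sesquilinear form $B$ on $\mathbb F_{\ell^2}^3$. For a suitable scalar $c$, the invariant Hermitian form $cB+(cB)^*$ is nonzero, and it is nondegenerate by irreducibility. Thus, for split and inert primes alike, we may assume $G_\lambda\subseteq\Gamma_\ell$.

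Suppose that $\ell$ divides $|G_\lambda|$. By lemmas 3.1 and 3.2, there is an invertible symmetric matrix $q$ with ${}^tg\,q\,g=\nu(g)q$ for all $g\in G_\lambda$. Taking determinants gives $\nu^3=1$. This is c).

Suppose that $\ell$ does not divide $|G_\lambda|$. Then the Brauer character of $V$ is the character of an irreducible complex representation of $G_\lambda$ [S2, §§15.5, 18]. In it, $r_\lambda(\tau)$ has eigenvalues $\exp(2\pi ix_h)$. By lemmas 4.3 and 3.3, this representation is induced from a subgroup of index 3, all of whose conjugates contain $r_\lambda(\tau)$. The same then holds for its reduction $V$. As $r_\lambda(I_\ell)$ has order prime to $\ell$, it is generated by $r_\lambda(\tau)$. So the corresponding cubic field is unramified at $\ell$. This is b). ∎

### 5.2 Case a): a one-dimensional constituent

Let $p\nmid N\ell$, and suppose that $\varepsilon(p)$ is the reduction of a root of unity $\zeta\in K$. Then $\lambda$ divides $P_p(\zeta p^{j+1})$. Since $P_p(\zeta p^2)=-(\zeta p)^3\,\overline{P_p(\zeta)}$, we obtain
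$$\ell \text{ divides } |P_p(\zeta p)|^2 \text{ if } j=0,\qquad \ell \text{ divides } |P_p(\zeta)|^2 \text{ if } j=\pm1. \tag{5.1}$$
The imaginary parts of $P_p(p)$ and $P_p(1)$ are $-2p^2\operatorname{Im}a_p$ and $-(p+1)\operatorname{Im}a_p$. Taking $\zeta=1$ proves:

**Lemma 5.2** *Fix $p\nmid N$ with $a_p\notin\mathbb R$. Only finitely many admissible $\lambda$ have a constituent as in a) with $\varepsilon(p)=1$.*

### 5.3 Cases b) and c): induced and selfdual representations

**Lemma 5.3** *Case b) occurs for only finitely many admissible $\lambda$. Under condition A, so does case c).*

*Proof.* b) By Hermite's theorem there are finitely many possible fields $F$, so fix one. Let $\eta$ be a unit of $F$ of infinite order. Then $\eta^m$ is irrational, so it has three distinct conjugates and nonzero discriminant. We show that $\ell$ divides this discriminant.

Let $r_\lambda=\operatorname{Ind}\varphi$, and for $v\mid\ell$ let $n_v$ be the residue degree. By Mackey's formula, the $\theta_h$ are the restrictions to inertia of the characters $\varphi_v^{\ell^i}$, for $v\mid \ell$ and $0\le i<n_v$. The $\theta_h$ are distinct, so the places $v$ correspond to the cycles of $s$. By theorem 4.1, $\varphi_v$ is, on inertia, the product of the $n_v$ fundamental characters of level $n_v$ raised to the entries of its cycle.

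Local class field theory, suitably normalized, identifies these fundamental characters with the maps $\mathcal O_v^*\to k^*$ given by the embeddings of the residue field [S1, §1]. As $v$ varies, these maps are the reductions modulo $\mathfrak l$ of the three embeddings $F\to\mathbb C$. Label the embeddings $\sigma_{-1},\sigma_0,\sigma_1$ by their exponents.

By (4.1), $\varphi^m$ is unramified outside $\ell$. It is trivial at the infinite places because $m$ is even. The reciprocity law gives
$$1=\prod_{v\mid\ell}\varphi_v(\eta)^m\equiv\sigma_1(\eta^m)/\sigma_{-1}(\eta^m)\pmod{\mathfrak l}.$$
So two conjugates of $\eta^m$ are congruent modulo $\mathfrak l$, as required.

c) Assume $\ell\ge11$. On $I_\ell$ we have $\nu=\theta_h\theta_{h'}$ for some $h,h'$. Then $3(x_h+x_{h'})$ is an integer of absolute value at most $6/(\ell-1)<1$. So $\nu(\tau)=1$, and $\nu$ is unramified at $\ell$.

Thus $\nu$ is the reduction of one of the finitely many Dirichlet characters $\tilde\nu$ considered in condition A. For each of them, fix $p\nmid N$ with $a_p\ne\tilde\nu(p)\bar a_p$. By (1.1), either $\ell=p$ or $\mathfrak l$ divides $a_p-\tilde\nu(p)\bar a_p$. This leaves finitely many $\ell$. ∎

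### 5.4 Conclusion

**Theorem 5.4** *Let $(\rho_\lambda)$ be a geometric family as in section 1.1, satisfying conditions A and B. For all but finitely many $\lambda$, the residual image of $\chi^{-1}\otimes\rho_\lambda$ is, up to conjugation, $\mathrm{SL}(3,\mathbb F_\ell)$ if $\ell$ splits in $K$ and $\mathrm{SU}(3,\mathbb F_\ell)$ if $\ell$ is inert.*

*Proof.* We first find one full image. Take $d$ and $p$ from condition B, and let $\lambda$ run over the admissible primes that it provides. If $r_\lambda$ is reducible, it has one or three one-dimensional constituents, so one of them takes values in the cubic extension of $\mathbb F_\lambda$. Under either alternative of B its $\varepsilon$ has conductor dividing $d$, and so $\varepsilon(p)=1$. By lemmas 5.2 and 5.3 and proposition 5.1, $G_{\lambda_0}$ is full for some admissible $\lambda_0$.

Now consider any admissible $\lambda$ in case a). By (4.1), $\varepsilon^m$ is unramified at every prime, hence trivial. So the conductor of $\varepsilon$ divides $D=2mN$.

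Since $G_{\lambda_0}$ is perfect, it is also the image of $G_{\mathbb Q(\zeta_D)}$. It contains an element without the eigenvalue $1$, for instance $\mathrm{diag}(z,z,z^{-2})$ with $z$ of order $\ell_0-1$ in the split case and $\ell_0+1$ in the inert case. Chebotarev's theorem gives a prime $p'\equiv1\pmod D$, $p'\neq\ell_0$, such that $r_{\lambda_0}(\mathrm{Frob}\,p')$ does not have the eigenvalue $1$. Then $P_{p'}(p')\ne0$, which means $a_{p'}\notin\mathbb R$.

Every $\varepsilon$ in case a) satisfies $\varepsilon(p')=1$. By lemma 5.2, case a) occurs only finitely often. By lemma 5.3, so do cases b) and c). ∎

## 6 The images in the example

To make the exceptional set explicit we use one more fact. For odd $\ell$ and $\gamma\in I_2$, the characteristic polynomial of $\rho_\lambda(\gamma)$ has coefficients in $\mathbb Q(i)$. This is [I-K-M, proposition 3.3(4)], a consequence of Saito's theorem on independence of $\ell$ [Sa], and it does not involve automorphy. The remark below shows that it is not needed for the primes treated explicitly in [D-V].

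**Theorem 6.1** *For the family attached to $S_2$ and every $\ell\ge7$, the group $G_\lambda$ is conjugate to $\mathrm{SL}(3,\mathbb F_\ell)$ if $\ell\equiv1\pmod4$, and to $\mathrm{SU}(3,\mathbb F_\ell)$ if $\ell\equiv3\pmod 4$. Each of these groups is thus the Galois group of an extension of $\mathbb Q$ unramified outside $2\ell$.*

*Proof.* We exclude the three cases of proposition 5.1.

In case c), $\lambda$ would divide $a_3^3-\bar a_3^3=-4i$.

In case b), $F$ would be ramified only at $2$, either tamely of degree 3 or through a quadratic extension of $\mathbb Q_2$. Then $|\operatorname{disc}F|\le8$, whereas Minkowski's bound gives $|\operatorname{disc}F|>12$.

In case a), $\varepsilon$ is a character of $\mathbb Z_2^*$, so its order is a power of $2$. Its values are reductions of eigenvalues of $\rho_\lambda(I_2)$. These eigenvalues are roots of unity of degree at most 3 over $\mathbb Q(i)$, so their orders divide 24. Hence $\varepsilon^8=1$. In $\mathbb Z_2^*$ the number $-7$ is a square, while $17$ and $-127$ are fourth powers. Therefore
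$$\varepsilon(7)^4=1,\qquad\varepsilon(17)=\pm1,\qquad\varepsilon(127)=\pm1,$$
and we can apply (5.1) at these three primes.

Let $j=0$. If $a_p=b+ci$, the values of $P_p(\zeta p)/p^2$ at $\zeta=1,-1,\pm i$ are
$$-2ci,\qquad -2(p+b),\qquad (1\pm i)(b\pm c-p).$$
For $p=127$ we have $c=-16$ and $p+b=288$, which leaves only $\ell=127$. For $p=7$ the numbers $c$, $p+b$, $b\pm c-p$ are $4,8,-2,-10$, which excludes $\ell=127$.

Let $j=\pm1$. Since $P_{17}(1)=-4800$ and $P_{17}(-1)=-5040$, only $\ell=7$ and $\ell=17$ remain. The pair $(P_{127}(1),P_{127}(-1))$ is congruent to $(4i,-2)$ modulo $7$, and to $(4+8i,-7+7i)$ modulo $17$. In each case both norms are prime to $\ell$. ∎

Remark: Suppose that $\ell\not\equiv1\pmod{64}$ and $\ell\not\equiv-1\pmod{32}$, as in [D-V]. Then independence of $\ell$ can be avoided. Choose $\varepsilon$ with values in the cubic extension of $\mathbb F_\lambda$, whose multiplicative group has order not divisible by 64. Then $\varepsilon^{32}=1$, so $\varepsilon(127)=\pm1$ and $\varepsilon(31)^4=1$. Also $\ell\neq31,127$. The case $j=0$ is excluded by $a_{127}$ as above. For $j=\pm1$, evaluating
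$$P_{31}(T)=(T-31)(T^2+30T+961)$$
at $\pm1,\pm i$ leaves only $\ell=13,37,41,233$. For these primes $16\nmid\ell^3-1$, so $\varepsilon^8=1$ and the proof above applies.

## 7 Application to modular forms for $\mathrm{SL}(3,\mathbb Z)$

Let $f\in H^3(\Gamma_0(N),\mathbb C)$ be a cuspidal eigenform whose eigenvalues $a_p$ generate an imaginary quadratic field $K$. Let $\pi$ be the corresponding unitary cuspidal representation of $\mathrm{GL}(3)/\mathbb Q$. Its Satake parameters at $p\nmid N$ are the roots of $P_p(pT)$.

The strong form of Clozel's conjecture [D-V, conjecture 11.1] attaches to $f$ a family $(\rho_\lambda)$ coming from a motive of weight 2. It requires that the residual conductors divide $N$, and that the tame inertia weights of $\bar\rho_\lambda$ are not all equal to $1$. For large $\ell$ these weights lie in $\{0,1,2\}$ and have sum 3, so they are $0,1,2$. Hence the conclusions of theorems 4.1 and 4.2 hold, and these are all that section 5 uses from geometry.

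The following is [D-V, theorem 11.2], with two assumptions removed: the analytic Tate conjecture, and that $f$ is not induced from a cubic field.

**Theorem 7.1** *Assume the strong form of Clozel's conjecture for $f$. If $\pi^\vee$ is not a twist of $\pi$, then $G_\lambda$ is full for all but finitely many $\lambda$. The hypothesis on $\pi$ holds whenever $K\ne\mathbb Q(\sqrt{-3})$.*

*Proof.* If condition A failed for some $\nu$, strong multiplicity one would give $\pi\cong\pi^\vee\otimes\nu$.

We check condition B with $d=N$ by the usual Rankin–Selberg argument. For $\pi'=\pi$ or $\pi^\vee$, put
$$Z(s,\pi')=\prod_{\omega \bmod N}L^N\big(s,\pi\times(\pi'\otimes\omega)\big),$$
where $\omega$ runs over Dirichlet characters and the Euler products run over $p\nmid N$. At $s=1$, a factor has a pole if $\pi'\otimes\omega\cong\pi^\vee$, and is finite and nonzero otherwise ([J-S], [Sh]). So $Z(s,\pi^\vee)$ has a pole, while $Z(s,\pi)$ does not.

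The Satake parameters have absolute value 1, by purity of the motive. Hence, as $s\to1^+$,
$$\log Z(s,\pi^\vee)-\log Z(s,\pi)=|(\mathbb Z/N\mathbb Z)^*|\sum_{p\equiv1\ (N)}\frac{a_p(\bar a_p-a_p)}{p^{2+s}}+O(1).$$
The left side is unbounded, so $a_p\notin\mathbb R$ for some $p\equiv1\pmod N$. The proof of theorem 5.4 now applies.

Finally, suppose that $\pi^\vee\cong\pi\otimes\omega$. Comparing central characters gives $\omega^3=1$. For a non-real $a_p$, the quotient $\bar a_p/a_p=\omega(p)$ is then a primitive cube root of unity in $K$. ∎

We do not revisit the numerical examples of levels 53 and 88 in [D-V].
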